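\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A non-Abelian lattice-$Q4$ Gel'fand--Dikii hierarchy,\\ its Lax matrices and its Yang--Baxter property}
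\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every rank $N\ge2$ and every matrix algebra $\A=\mathrm{Mat}_n(\CC)$ we construct a rational difference system with $\A$-valued vertex variables and with parameters on an elliptic curve. We give its Lax pair and prove that it is multidimensionally compatible. With no centrality assumption, it can be solved rationally for each vertex of a square, and its companion map satisfies the Yang--Baxter relation in braid form. For $n=1$ the member $N=2$ is Adler's equation $Q4$, and the member $N=3$ is an explicit three-component Boussinesq analogue of $Q4$. The maps that underlie the matrix lattice-modified and lattice-$(Q3)_0$ Gel'fand--Dikii hierarchies are recovered from the trigonometric limit.
\end{abstract}

\noindent AMS classification: 37K60, 39A14, 14H60, 16T25\\
\emph{Keywords}: non-Abelian difference systems, $Q4$, Gel'fand--Dikii hierarchy, Yang--Baxter relation

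\section{Introduction}

The Adler--Bobenko--Suris list of scalar quadrilateral equations \cite{ABS} is headed by Adler's elliptic equation $Q4$ \cite{Adler}. Below it lies $(Q3)_\delta$, and below that $(Q3)_0$. The list has been extended to higher rank $N$, following the lattice Gel'fand--Dikii hierarchy \cite{NPCQ}, and to non-commuting fields. In both directions the known results stop short of the elliptic level.

Doliwa \cite{Doliwa13,Doliwa14} obtained the non-Abelian lattice-modified Gel'fand--Dikii hierarchy. Kassotakis \cite{K} deformed it to two hierarchies $\cK^{(0)},\cK^{(1)}$ of compatible maps, proved their quadrirationality under centrality assumptions, and derived a non-Abelian lattice-$(Q3)_0$ hierarchy. For commuting fields and $N=3$, Sun, Zhang and Nijhoff \cite{SZN} recently reached $(Q3)_\delta$, and they name a Boussinesq analogue of $Q4$ as an open problem. The question of a non-commutative analogue of $Q4$ was raised in \cite[Section 8]{ABS2}.

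This article gives an elliptic hierarchy, equations (\ref{edge})--(\ref{quad}), for all $N\ge2$ and for fields in any matrix algebra $\A=\mathrm{Mat}_n(\CC)$. We prove the following.
\begin{enumerate}
\item It has an elliptic Lax pair, its evolution is rational, and it is compatible in any number of dimensions (Proposition \ref{p:lax}, Theorem \ref{t:comp}).
\item It is quadrirational with no centrality assumption, and its companion satisfies the braid relation (Theorem \ref{t:quad}).
\item For $n=1$ it descends to the flag variety of $\CC^N$ and is solved by a trilinear formula. The case $N=2$ is exactly $Q4$, and $N=3$ is a Boussinesq analogue of $Q4$ (Section \ref{s:abelian}).
\item Its trigonometric limit yields all generic solutions of $\cK^{(0)}$ and $\cK^{(1)}$ over $\A$ on a square (Section \ref{s:trig}).
\end{enumerate}
There are two limits to the scope. The coefficients of the equations are constant matrices that depend on $n$, so the elliptic hierarchy is not defined over an abstract division ring, as the maps of \cite{K} are. Also, for $N=2$ and $n>1$ we obtain a system for three matrix fields, whereas the non-commutative examples in \cite{ABS2} have a single field.

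The closest earlier work on higher rank forms of $Q4$ is that of Delice, Nijhoff and Yoo-Kong \cite{DNY}. They proposed an elliptic Lax scheme and derived, in rank three, implicit equations of three-leg type. To our knowledge no rational form or proof of compatibility is available for these. Their spin-zero condition plays the role of our relation $\h\e=0$. Multi-component equations on a five-point stencil arise from star-star relations \cite{BS,Kels}.

Several of our tools are known. The operator $r_\nu(z)$ below is Belavin's $R$-matrix \cite{Belavin}, in the form given by vector bundles on an elliptic curve \cite{Pol}, and it is a familiar Lax matrix for spin chains \cite{DZ}. For the use of such bundles and their modifications in soliton theory see \cite{KN,LOZ}. Odesskii \cite{Od} obtained Yang--Baxter maps by refactorising matrix theta functions according to the zeros of their determinants, and a rank two map that lifts $Q4$ appears in \cite{PT}. The step added here is to impose, at the pole of the elliptic Lax matrix, the local form of the Gel'fand--Dikii Lax matrices. Refactorisation preserves this form, and it then becomes a closed system in vertex variables.

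Section \ref{s:2} fixes notation and collects facts on vector bundles. Section \ref{s:3} defines the hierarchy and proves (i) and (ii). Section \ref{s:4} proves (iii) and (iv), and Section \ref{s:5} lists open questions. Appendix \ref{app} proves an identity for $r_\nu(z)$.

\section{Notation, definitions and the elliptic matrices $r_\nu(z)$}\label{s:2}

Fix $n\ge1$ and $N\ge2$, and put $\A=\mathrm{Mat}_n(\CC)$ and $d=Nn$. We identify $\mathrm{Mat}_N(\A)$ with $\mathrm{Mat}_d(\CC)$, and the word \emph{block} refers to entries in $\A$. \emph{Generic} means lying in a non-empty Zariski open set.

Let $\nabla$ have the blocks $1$ in the positions $(i+1,i)$, and let $\Delta$ have the block $1$ in the position $(1,N)$, all other blocks being zero. Let $U$ be the group of block upper triangular matrices with diagonal blocks $1$.

\begin{definition}[Vertex variables]
A vertex variable is a point of $\cV=GL_N(\A)/\CC^\times U$. For a representative $\Phi$ with block columns $\phi^{(1)},\dots,\phi^{(N)}\in\A^N$, we put $\e=\phi^{(1)}$ and denote by $\h$ the last block row of $\Phi^{-1}$.
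\end{definition}

Thus $\h\phi^{(N)}=1$ and $\h\phi^{(i)}=0$ for $i<N$. In particular $\h\e=0$. A change of representative replaces $(\e,\h)$ by $(t\e,t^{-1}\h)$ with $t\in\CC^\times$. A generic point of $\cV$ has a block lower triangular representative, so it consists of $N(N+1)/2$ elements of $\A$ up to a common scalar. Subscripts $a,b,\dots$ on these variables denote unit shifts in the lattice directions $a,b,\dots$.

\subsection{The matrices $r_\nu(z)$}

Let $\operatorname{Im}\tau>0$, $\Gamma=\mathbb Z+\tau\mathbb Z$ and $\cE=\CC/\Gamma$. Let $\theta_1,\dots,\theta_4$ be the Jacobi theta functions with quasi-periods $1,\tau$. The function
\[
F(z,v)=\frac{\theta_1'(0)\,\theta_1(z+v)}{\theta_1(z)\,\theta_1(v)}=F(v,z)=-F(-z,-v)
\]
has residue $1$ at $z=0$, and satisfies $F(z+1,v)=F(z,v)$ and $F(z+\tau,v)=e^{-2\pi\ii v}F(z,v)$.

Let $\omega=e^{2\pi\ii/d}$. On the standard basis $\epsilon_0,\dots,\epsilon_{d-1}$ of $\CC^d$, with indices modulo $d$, define $\Omega\epsilon_p=\omega^p\epsilon_p$ and $C\epsilon_p=\epsilon_{p+1}$. Then $\Omega C=\omega C\Omega$, and the matrices $T_{jk}=\Omega^jC^k$, $0\le j,k<d$, form a basis of $\mathrm{Mat}_d(\CC)$. For $d\nu\notin\Gamma$ define $\CC$-linear operators $r_\nu(z)$ and $\rho_\nu$ on $\mathrm{Mat}_N(\A)$ by
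\begin{align}
r_\nu(z)[T_{jk}]&=\varphi_{jk}(z,\nu)\,T_{jk},\qquad
\varphi_{jk}(z,\nu)=e^{2\pi\ii kz/d}\,F\Big(z,\nu+\frac{j+k\tau}{d}\Big),\\
\rho_\nu[T_{jk}]&=\Big(\frac{\theta_1'}{\theta_1}\Big(\nu+\frac{j+k\tau}{d}\Big)+\frac{2\pi\ii k}{d}\Big)T_{jk}.
\end{align}
They are related by $r_\nu(z)[X]=X/z+\rho_\nu[X]+O(z)$.

\begin{definition}
For $\nu\in\CC$, let $\cH_\nu$ be the space of meromorphic $d\times d$ matrix functions, holomorphic outside $\Gamma$, such that
\[
L(z+1)=\Omega L(z)\Omega^{-1},\qquad L(z+\tau)=e^{-2\pi\ii\nu}\,CL(z)C^{-1}.
\]
\end{definition}

Clearly $\cH_\mu\cH_\nu\subset\cH_{\mu+\nu}$.

\begin{lemma}\label{l:H}
The holomorphic elements of $\cH_0$ are the constant scalars. If $d\nu\notin\Gamma$, then $\cH_\nu$ has no non-zero holomorphic element, and $r_\nu(z)[X]$ is its only element with principal part $X/z$ at $0$.
\end{lemma}

\begin{proof}
Membership of $\cH_\nu$ means that the coefficient of $T_{jk}$ has the multipliers $\omega^k$ and $e^{-2\pi\ii\nu}\omega^{-j}$, which are those of $\varphi_{jk}$. Suppose this coefficient is entire and multiply it by $e^{-2\pi\ii kz/d}$. The result $g$ is $1$-periodic and $g(z+\tau)=e^{-2\pi\ii v}g(z)$, where $v=\nu+(j+k\tau)/d$. Its Fourier series shows that $g=0$ if $v\notin\Gamma$, and that $g$ is constant if $v=0$.
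\end{proof}

\subsection{Vector bundles on $\cE$}

Let $\cW_c$ be the bundle whose local sections are the row vectors $f(z)\in\CC^d$ with
\[
f(z+1)=f(z)\Omega^{-1},\qquad f(z+\tau)=e^{2\pi\ii(c-z/d)}f(z)C^{-1}.
\]
It has rank $d$ and degree $1$. The maps $f\mapsto fL$ with $L\in\cH_\nu$ are exactly the meromorphic maps $\cW_{c+\nu}\to\cW_c$ that are holomorphic away from $0\in\cE$. By Lemma \ref{l:H}, $\cW_c$ is \emph{simple}, that is, its endomorphisms are scalars. If $D=[\alpha_1]+\dots+[\alpha_k]$ and $\sum\alpha_j=-d\nu$, multiplication by $\prod_j\theta_1(z-\alpha_j)/\theta_1(z)^k$ gives
\begin{equation}\label{det}
\det\cW_\nu\cong\det\cW_0\otimes\cO(k[0]-D).
\end{equation}
We use three standard facts.
\begin{itemize}
\item[(B1)] Indecomposable bundles on $\cE$ of given rank and of degree $1$ are determined by their determinants \cite[Theorem 7 and its corollary]{At}. This applies to simple bundles.
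\item[(B2)] Two bundles with the same rank and determinant belong to a family with constant determinant over an affine space. Indeed, after a common twist both are globally generated. By \cite[Theorem 2]{At} both are then extensions of their determinant by a trivial bundle, and one takes the universal extension.
\item[(B3)] Simplicity is an open condition in families, by semicontinuity of $\dim\operatorname{End}$.
\end{itemize}

\begin{lemma}\label{l:mod}
Fix distinct points $z_i\in\cE$ and integers $0\le k_i\le d$ whose sum is divisible by $d$. For generic subspaces $V_i$ of codimension $k_i$ in the fibres of $\cW_0$ at $z_i$, the sections with $f(z_i)\in V_i$ form a simple bundle.
\end{lemma}

\begin{proof}
By (B3) one example suffices. Choose a line bundle $\mathcal N$ with $\mathcal N^d\cong\cO(-\sum k_i[z_i])$, and put $\mathcal S=\cW_0\otimes\mathcal N$, which is simple. Enlarge $\mathcal S$ to a bundle $\mathcal F$ by allowing simple poles at $z_i$ with residues in some $k_i$-dimensional subspace. Then $\det\mathcal F\cong\det\cW_0$, and $\mathcal S$ is cut out of $\mathcal F$ by subspaces of codimension $k_i$.

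By (B2), $\mathcal F$ and $\cW_0$ lie in a family $\mathcal F_t$. The pairs consisting of $t$ and of subspaces $V_i$ in the fibres of $\mathcal F_t$ form an irreducible variety. On it, simplicity of $\mathcal F_t$ and simplicity of the subsheaf cut out by the $V_i$ are two non-empty open conditions. They therefore hold together at some point, and there $\mathcal F_t\cong\cW_0$ by (B1).
\end{proof}

\section{Elliptic Lax matrices and an integrable hierarchy of difference systems}\label{s:3}

Attach a parameter $\nu_a$ to each lattice direction, with
\begin{equation}\label{par}
d\nu_a\notin\Gamma,\qquad d(\nu_a\pm\nu_b)\notin\Gamma\quad(a\ne b).
\end{equation}
We abbreviate $r_a=r_{\nu_a}$ and $\rho_a=\rho_{\nu_a}$.

\begin{definition}
The \emph{non-Abelian lattice-$Q4$ Gel'fand--Dikii hierarchy} consists of the equation
\begin{equation}\label{edge}
\Phi_a\in\Big(\e_a,\ \rho_a[\e_a\h]\,\phi^{(1)},\ \dots,\ \rho_a[\e_a\h]\,\phi^{(N-1)}\Big)\,U
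\end{equation}
on each edge, and of the equation
\begin{equation}\label{quad}
\rho_b[\e_{ab}\h_a]\,\e_a\h+\e_{ab}\h_a\,\rho_a[\e_a\h]
=\rho_a[\e_{ab}\h_b]\,\e_b\h+\e_{ab}\h_b\,\rho_b[\e_b\h]
\end{equation}
on each elementary square.
\end{definition}

Equation (\ref{edge}) expresses $\Phi_a$ through $\Phi$ and $\e_a$. So the free datum on an edge is the class $[\e_a]$ in the complex projective space $\PP$ of $\A^N$, subject only to the invertibility of the matrix in (\ref{edge}). Up to a scalar this is $N$ elements of $\A$ per edge, as in \cite{K}. Equation (\ref{quad}) is a homogeneous linear equation for $\e_{ab}$.

\begin{example}[$N=2$, any $n$]
A vertex variable is a column $\e\in\A^2$ and a row $\h$, both of rank $n$, with $\h\e=0$. Generically $\e=\binom{u}{1}\beta$ and $\h=\gamma\,(1,-u)$ with $u,\beta,\gamma\in\A$. The system consists of (\ref{quad}) and $\h_a\,\rho_a[\e_a\h]\,\e=1$. By Example \ref{ex:Q4}, it is a matrix generalisation of $Q4$.
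\end{example}

\subsection{The Lax matrices}

\begin{prop}\label{p:lax}
Put $L(\Phi_a,\Phi)=r_a(z)[\e_a\h]$. Equation (\ref{quad}) is equivalent to
\begin{equation}\label{lax}
L(\Phi_{ab},\Phi_a)\,L(\Phi_a,\Phi)=L(\Phi_{ab},\Phi_b)\,L(\Phi_b,\Phi)\qquad\text{for all }z.
\end{equation}
This remains true when $\e_{ab}$ is replaced by an arbitrary block column.
\end{prop}

\begin{proof}
Both sides of (\ref{lax}) lie in $\cH_{\nu_a+\nu_b}$. They have no double pole, because $\h_a\e_a=\h_b\e_b=0$, and their residues are the two sides of (\ref{quad}). Now apply Lemma \ref{l:H}.
\end{proof}

The edge equation is a condition on $L$ at its pole. Put $\Pi=\nabla+z^{-1}\Delta$, so that
\begin{equation}\label{Pi}
\Pi^{-N}=z,\qquad\det\Pi=\pm z^{-n},\qquad\Phi\,\Pi^{-1}=\big(z\phi^{(N)},\phi^{(1)},\dots,\phi^{(N-1)}\big).
\end{equation}
Let $\cU$ be the group of germs of holomorphic matrices at $z=0$ whose value at $0$ lies in $U$. These are the convergent series $1+\sum_{k\ge1}A_k\Pi^{-k}$ with constant block diagonal $A_k$. Conjugation by $\Pi$ permutes the blocks of each $A_k$, so $\Pi\,\cU=\cU\,\Pi$.

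\begin{definition}
A \emph{link} from $\Phi$ to $\Phi'$, of length $k\ge0$ and weight $\nu$, is a matrix $L\in\cH_\nu$ with $(\Phi')^{-1}L\Phi\in\cU\,\Pi^k$. We denote by $D(L)$ the divisor of zeros of $\det L$ on $\cE$, and by $\cG(L)=\cW_\nu L$ the image of $L$, a sheaf of meromorphic sections of $\cW_0$.
\end{definition}

Products of consecutive links are links, and their lengths and weights add. The divisor $D(L)$ has degree $kn$ and avoids $0$. Near $0$, the sheaf $\cG(L)$ consists of the $f$ for which $f\Phi\Pi^{-k}$ is holomorphic.

\begin{lemma}\label{l:link}
\begin{enumerate}
\item Equation (\ref{edge}) holds if and only if $L(\Phi_a,\Phi)$ is a link of length one from $\Phi$ to $\Phi_a$. Every link of length one and weight $\nu_a$ has this form, and the points of its divisor sum to $-d\nu_a$.
\item Two links from $\Phi$ with the same length, weight and image are proportional, and they end at the same point of $\cV$.
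\item Let $\cG\cong\cW_\nu$ be a sheaf of meromorphic sections of $\cW_0$ that are holomorphic away from $0$. Suppose that near $0$ it consists of the $f$ with $f\Phi\Pi^{-k}$ holomorphic. Then $\cG=\cG(L)$ for a link $L$ from $\Phi$ of length $k$ and weight $\nu$.
\item Let $L,L'$ be links from $\Phi$ to $\Phi',\Phi''$, of lengths $k,k+1$. If $\cG(L')\subset\cG(L)$ away from $0$, then $L'L^{-1}$ is a link of length one from $\Phi'$ to $\Phi''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any block column $y$, (\ref{Pi}) gives
\begin{equation}\label{hol}
r_a(z)[y\h]\,\Phi\,\Pi^{-1}=\big(y,\ \rho_a[y\h]\phi^{(1)},\ \dots,\ \rho_a[y\h]\phi^{(N-1)}\big)+O(z).
\end{equation}
Taking $y=\e_a$ proves the first claim. A link of length one from $\Phi$ to $\Phi_a$ has principal part $\Phi_a\Delta\Phi^{-1}/z=\e_a\h/z$, so Lemma \ref{l:H} proves the second. The third is Abel's theorem for the elliptic function $\det L/F(z,d\nu_a)$.

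(ii) The quotient $L'L^{-1}$ is a holomorphic element of $\cH_0$, hence a scalar. The endpoint of $L$ is the class of the value of $L\Phi\Pi^{-k}$ at $0$.

(iii) An isomorphism $\cW_\nu\to\cG$ has the form $f\mapsto fL$ with $L\in\cH_\nu$. The assumption at $0$ says that $L\Phi\Pi^{-k}$ is holomorphic and invertible there. Take its value as $\Phi'$.

(iv) The matrix $L'L^{-1}$ is holomorphic away from $0$, and $(\Phi'')^{-1}L'L^{-1}\Phi'\in\cU\,\Pi^{k+1}\Pi^{-k}\,\cU=\cU\,\Pi$.
\end{proof}

Since $U\subset\cU$, part (i) also shows that (\ref{edge}) does not depend on the choice of representatives. For (\ref{quad}) this is evident.

\subsection{Multidimensional compatibility}

Label the vertices of an $m$-dimensional cube by the subsets $I\subset\{1,\dots,m\}$. \emph{Initial data} are points $\Phi,\Phi_1,\dots,\Phi_m$ of $\cV$ that satisfy (\ref{edge}). They form an open subset of the irreducible variety $\cV\times\PP^m$.

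Write $L_a=L(\Phi_a,\Phi)$ and $D_a=D(L_a)$. Let $\cG_I$ be the sheaf of meromorphic sections $f$ of $\cW_0$ such that
\begin{itemize}
\item[(a)] $f\Phi\Pi^{-|I|}$ is holomorphic at $0$;
\item[(b)] away from $0$, $f$ and all $fL_a^{-1}$ with $a\in I$ are holomorphic.
\end{itemize}
In particular $\cG_\emptyset=\cW_0$ and $\cG_{\{a\}}=\cG(L_a)$. We call the initial data \emph{regular} if the $D_a$ are pairwise disjoint and all the bundles $\cG_I$ are simple.

\begin{lemma}\label{l:reg}
For all parameters satisfying (\ref{par}), regular initial data form a non-empty Zariski open subset of $\cV\times\PP^m$.
\end{lemma}

\begin{proof}
Disjointness is an open condition. Where it holds, each $\cG_I$ varies in an algebraic family of bundles, since locally it is one of the $\cG(L_a)$ or the sheaf defined by (a) alone. So regularity is open by (B3).

It remains to find one example. Choose distinct non-zero points $\alpha_{a,j}\in\cE$, for $1\le a\le m$ and $1\le j\le n$, with $\sum_j\alpha_{a,j}=-d\nu_a$. This is always possible for $n\ge2$, and for $n=1$ it is possible by (\ref{par}). Given $\Phi$ and a hyperplane in each fibre of $\cW_0$ at these points, define $\cG'_I$ by (a) and by the following condition: away from $0$, $f$ is holomorphic and $f(\alpha_{a,j})$ lies in the chosen hyperplane for all $a\in I$ and all $j$.

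Write $|I|=qN+s$ with $0\le s<N$. By (\ref{Pi}), condition (a) says that $z^{q+1}f$ is holomorphic and that its value at $0$ annihilates $\phi^{(1)},\dots,\phi^{(N-s)}$. Hence $\cG'_I\otimes\cO(-(q+1)[0])$ is a sheaf of the kind in Lemma \ref{l:mod}, with total codimension $(N-s)n+|I|n=(q+1)d$. For generic $\Phi$ and generic hyperplanes, all the $\cG'_I$ are therefore simple.

By (\ref{det}) and (B1), $\cG'_{\{a\}}\cong\cW_{\nu_a}$. Parts (iii) and (i) of Lemma \ref{l:link} then give $\Phi_a$ satisfying (\ref{edge}), with $\cG(L_a)=\cG'_{\{a\}}$. For these initial data $D_a=\sum_j[\alpha_{a,j}]$ and $\cG_I=\cG'_I$.
\end{proof}

\begin{thm}\label{t:comp}
Let $n\ge1$, $N\ge2$ and $m\ge2$, and assume (\ref{par}). For regular initial data the following hold.
\begin{enumerate}
\item There is exactly one extension $(\Phi_I)$ to all vertices of the $m$-cube that satisfies (\ref{edge}) on every edge and (\ref{quad}) on every square.
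\item On each square, the solutions $\e_{ab}$ of the linear equation (\ref{quad}) form a complex line. Hence every $\Phi_I$ is a rational function of the initial data, and it does not depend on the order in which the squares are solved.
\end{enumerate}
\end{thm}

\begin{proof}
We write $Ia$ for $I\cup\{a\}$, and put $\nu_I=\sum_{a\in I}\nu_a$.

\emph{Existence.} Since the $D_a$ are disjoint, Lemma \ref{l:link}(i) and (\ref{det}) give
\[
\det\cG_I\cong\det\cW_0\otimes\cO\Big(|I|n[0]-\sum_{a\in I}D_a\Big)\cong\det\cW_{\nu_I}.
\]
As $\cG_I$ is simple, $\cG_I\cong\cW_{\nu_I}$ by (B1). By Lemma \ref{l:link}(iii), $\cG_I=\cG(L_I)$ for a link $L_I$ of length $|I|$ from $\Phi$ to some $\Phi_I$. We take $L_\emptyset=1$ and $L_{\{a\}}=L_a$.

For $a\notin I$ we have $\cG_{Ia}\subset\cG_I$ away from $0$. By parts (iv) and (i) of Lemma \ref{l:link}, equation (\ref{edge}) holds on the edge from $I$ to $Ia$, and
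\begin{equation}\label{flat}
L(\Phi_{Ia},\Phi_I)=L_{Ia}L_I^{-1}.
\end{equation}
This implies (\ref{lax}), and hence (\ref{quad}), on every square.

\emph{Uniqueness.} On the square with vertices $I,Ia,Ib,Iab$, let $y$ be any block column that solves (\ref{quad}) in place of $\e_{Iab}$. By Proposition \ref{p:lax} and (\ref{flat}),
\[
P:=r_b(z)[y\h_{Ia}]\,L_{Ia}=r_a(z)[y\h_{Ib}]\,L_{Ib}.
\]
The two expressions show that, away from $0$, the image of $P$ lies in $\cG_{Ia}\cap\cG_{Ib}=\cG_{Iab}$. At $0$ we write
\[
P\,\Phi=\big(r_b(z)[y\h_{Ia}]\,\Phi_{Ia}\Pi^{-1}\big)\,\big(\Pi\,\Phi_{Ia}^{-1}L_{Ia}\Phi\big).
\]
The first factor is holomorphic by (\ref{hol}), and the second lies in $\cU\,\Pi^{|I|+2}$. So the image of $P$ lies in $\cG_{Iab}$ at $0$ as well.

Thus $PL_{Iab}^{-1}$ is a holomorphic element of $\cH_0$, and so it is a scalar $t$. By (\ref{flat}), $r_b(z)[y\h_{Ia}]=t\,r_b(z)[\e_{Iab}\h_{Ia}]$. Comparing residues gives $y=t\,\e_{Iab}$.

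The line $[\e_{Iab}]$ is therefore given by Cramer's rule, and (\ref{edge}) then determines $\Phi_{Iab}\in\cV$. Induction on $|I|$ gives uniqueness and rationality.
\end{proof}

\begin{remark}\label{r:D}
Since $D(L_I)=\sum_{a\in I}D_a$, equation (\ref{flat}) shows that all edges in direction $a$ have the same divisor $D_a$. These conserved divisors take the place of the products that are assumed central in \cite{Doliwa14,K}.
\end{remark}

\subsection{Quadrirationality and the Yang--Baxter property}

Let $\mathcal Q$ be the variety of solutions $(\Phi,\Phi_1,\Phi_2,\Phi_{12})$ on a square with regular initial data.

\begin{thm}\label{t:quad}
Assume (\ref{par}).
\begin{enumerate}
\item Forgetting any one vertex maps $\mathcal Q$ birationally onto the variety of triples that satisfy the two remaining edge equations. So each vertex is a rational function of the other three.
\item The companion map $\mathcal B:(\Phi,\Phi_1,\Phi_{12})\mapsto(\Phi,\Phi_2,\Phi_{12})$, which also exchanges the parameters of the two edges, is birational. On paths of three edges it satisfies the Yang--Baxter relation
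\[
\mathcal B_1\mathcal B_2\mathcal B_1=\mathcal B_2\mathcal B_1\mathcal B_2,
\]
where $\mathcal B_1$ acts on the first two edges and $\mathcal B_2$ on the last two.
\end{enumerate}
\end{thm}

\begin{proof}
(i) An edge is parametrised by its initial vertex and $[\e_a]$. It is equally parametrised by its final vertex and $[\h]$. Indeed, for any block row $\h$ the matrix $\Pi^{-1}\Phi_a^{-1}r_a(z)[\e_a\h]$ is holomorphic at $0$, and its value $Y$ there has last block row $\h$. By Lemma \ref{l:link}(i), the edge equation says that $\Phi\in Y^{-1}U$.

Each variety of triples is thus an open subset of $\cV\times\PP\times\PP$, as is $\mathcal Q$. An injective rational map between irreducible complex varieties of equal dimension is birational, so it suffices to prove injectivity. For the vertex $\Phi_{12}$ this is Theorem \ref{t:comp}.

Suppose $\Phi,\Phi_1,\Phi_{12}$ are known. Up to scalars they give $L_1$ and $L_{12}=L(\Phi_{12},\Phi_1)L_1$, and hence $D_2=D(L_{12})-D_1$. The sheaf $\cG(L_2)$ equals $\cG(L_{12})$ near $D_2$, is determined by $\Phi$ near $0$, and equals $\cW_0$ elsewhere. By Lemma \ref{l:link}(ii) it determines $\Phi_2$. The vertex $\Phi_1$ is treated in the same way.

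Finally, let two points of $\mathcal Q$ differ only in their first vertices $\Phi,\Phi'$. They have the same divisors $D_1,D_2$, by Remark \ref{r:D}. By (\ref{lax}), $R:=L_1^{-1}L_1'=L_2^{-1}L_2'$. Since $D_1$ and $D_2$ are disjoint, $R$ is holomorphic away from $0$. At $0$ we have $\Phi^{-1}R\,\Phi'\in\Pi^{-1}\cU\,\Pi=\cU$. So $R$ is a scalar and $\Phi'\in\CC^\times\Phi U$.

(ii) Birationality follows from (i). Next, any solution on a square with disjoint $D_1,D_2$ is regular. Indeed, $\cG(L_{12})\subset\cG_{\{1,2\}}$ and both bundles have degree $1$, so they coincide and are simple. By Remark \ref{r:D}, every face of a $3$-cube with regular initial data is therefore regular.

Consider any of the six monotone paths from $\Phi$ to $\Phi_{123}$. It determines $\cG(L_{123})$ and $D_1,D_2,D_3$, and hence, as in (i), the initial data. Comparing dimensions, we see that a generic path lies in a regular cube and that the other five paths of this cube are also generic. Both sides of the relation send $(\Phi,\Phi_1,\Phi_{12},\Phi_{123})$ to $(\Phi,\Phi_3,\Phi_{23},\Phi_{123})$.
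\end{proof}

\section{The Abelian members and the trigonometric limit}\label{s:4}

\subsection{The Abelian hierarchy, $Q4$ and its Boussinesq analogue}\label{s:abelian}

Let $n=1$, so that $d=N$. A vertex variable defines a complete flag in $\CC^N$, with subspaces $V^{(i)}=\operatorname{span}(\phi^{(1)},\dots,\phi^{(i)})$. The flag determines $\e$ and $\h$ up to scalars.

\begin{prop}\label{p:flag}
For $n=1$ the flags satisfy the closed system
\begin{align}
V_a^{(i+1)}&=\CC\,\e_a+\rho_a[\e_a\h]\,V^{(i)},\qquad i=1,\dots,N-1,\label{fedge}\\
\e_{ab}&\propto r_a(-N\nu_b)[\e_a\h]\;\e_b.\label{fquad}
\end{align}
This system is multidimensionally compatible for generic initial data.
\end{prop}

\begin{proof}
Equation (\ref{fedge}) follows from (\ref{edge}). By Lemma \ref{l:link}(i), the determinant of a Lax matrix in direction $b$ has a single simple zero, at $z_b=-N\nu_b$. By Appendix \ref{app},
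\begin{equation}\label{skew}
r_\nu(-N\nu)[y\h]\,y=0
\end{equation}
for every column $y$ and every row $\h$. So at $z=z_b$ the kernel of $L(\Phi_b,\Phi)$ is $\CC\e_b$, and that of $L(\Phi_{ab},\Phi_a)$ is $\CC\e_{ab}$. The matrix $L(\Phi_a,\Phi)$ is invertible there, by (\ref{par}). Applying (\ref{lax}) at $z=z_b$ to $\e_b$ gives (\ref{fquad}).

Generic initial flags satisfying (\ref{fedge}) lift to regular initial data. The solution of Theorem \ref{t:comp} then projects to a solution of (\ref{fedge})--(\ref{fquad}) on the whole cube. These equations determine each new flag uniquely, so they are compatible.
\end{proof}

\begin{example}[$N=2$]\label{ex:Q4}
Here (\ref{fedge}) is only a non-degeneracy condition. Take $\e=\binom u1$ and $\h=(1,-u)$. Up to a common factor, $r_1(-2\nu_2)$ multiplies $T_{00},T_{10},T_{11},T_{01}$ by $c_1,c_2,c_3,c_4$ respectively, where $c_k=\theta_k(\nu_1-2\nu_2)/\theta_k(\nu_1)$. Equation (\ref{fquad}) says that $\h_{12}\,r_1(-2\nu_2)[\e_1\h]\,\e_2=0$, that is,
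\begin{multline*}
(c_1+c_2)(uu_{12}+u_1u_2)-(c_1-c_2)(uu_2+u_1u_{12})\\
-(c_4+c_3)(uu_1+u_2u_{12})+(c_4-c_3)(1+uu_1u_2u_{12})=0.
\end{multline*}
Let $\bar\theta_k$ denote the theta functions with modulus $2\tau$, and put $s(\nu)=\bar\theta_1(2\nu)/\bar\theta_4(2\nu)$, a rescaled Jacobi $\operatorname{sn}$. We use the classical identities
\begin{align*}
\theta_1(x)\theta_2(y)&=\bar\theta_1(x+y)\bar\theta_4(x-y)+\bar\theta_4(x+y)\bar\theta_1(x-y),\\
\theta_3(x)\theta_4(y)&=\bar\theta_4(x+y)\bar\theta_4(x-y)-\bar\theta_1(x+y)\bar\theta_1(x-y).
\end{align*}
With $p=s(\nu_1)$, $q=s(\nu_2)$ and $\sigma=s(\nu_1-\nu_2)$, they give
\[
(c_1+c_2):(c_1-c_2):(c_4+c_3):(c_4-c_3)=\sigma:(-q):p:(-pq\sigma).
\]
The equation becomes
\[
p\,(uu_1+u_2u_{12})-q\,(uu_2+u_1u_{12})-\sigma\,(uu_{12}+u_1u_2)+pq\sigma\,(1+uu_1u_2u_{12})=0,
\]
which is $Q4$ in Hietarinta's Jacobi form \cite{Hie}.
\end{example}

\begin{example}[$N=3$]
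A flag is a point $\e$ on a line $\h$ in the projective plane. In an affine chart, $\e=(1,u,v)^T$ and $\h=(uw-v,\,-w,\,1)$. The system for the three fields $u,v,w$ is
\begin{equation}\label{bsq}
\e_{12}\propto r_1(-3\nu_2)[\e_1\h]\,\e_2,\qquad
\h_1\,\rho_1[\e_1\h]\,\e=0,\qquad \h_2\,\rho_2[\e_2\h]\,\e=0 .
\end{equation}
The first relation gives $u_{12}$ and $v_{12}$, and the other two give $w_1$ and $w_2$. All four expressions are fractional linear in $w$. System (\ref{bsq}) is our Boussinesq analogue of $Q4$. It has the same shape as the $(Q3)_\delta$ system of \cite{SZN}, with elliptic coefficients.
\end{example}

\subsection{The trigonometric limit and the hierarchies $\cK^{(0)}$, $\cK^{(1)}$}\label{s:trig}

We return to arbitrary $n$. The map $\cK^{(0)}:(\mathbf x,\mathbf y)\mapsto(\mathbf u,\mathbf v)$ of \cite{K} is the solved form of
\begin{equation}\label{K0}
\begin{aligned}
(1-u^{(i)})^{-1}(1-y^{(i-1)})^{-1}&=(1-v^{(i)})^{-1}(1-x^{(i-1)})^{-1},\\
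(1-u^{(i)})^{-1}u^{(i)}(1-y^{(i)})^{-1}y^{(i)}&=(1-v^{(i)})^{-1}v^{(i)}(1-x^{(i)})^{-1}x^{(i)},
\end{aligned}
\end{equation}
with $i$ taken modulo $N$. Its two potential forms are the lattice-modified and lattice-$(Q3)_0$ Gel'fand--Dikii hierarchies.

The substitution $x\mapsto x^{-1}$ exchanges $(1-x)^{-1}$ with $-(1-x)^{-1}x$. Applied to all variables, it turns (\ref{K0}) into the defining equations of $\cK^{(1)}$. The two hierarchies are therefore conjugate, although the preprint of \cite{K} lists them as non-equivalent, and it suffices to treat $\cK^{(0)}$.

For block diagonal $\bZ$ put $M(\bZ)=\bZ+\nabla+\lambda\Delta$. If $\bZ_1-\bZ_2$ is invertible, the equation
\begin{equation}\label{MM}
M(\bZ_2')M(\bZ_1)=M(\bZ_1')M(\bZ_2)
\end{equation}
has a unique solution $\bZ_1',\bZ_2'$, which is rational in $\bZ_1,\bZ_2$ \cite{Doliwa14,K}. We set
\[
\zeta=e^{2\pi\ii z},\qquad\lambda=\frac{2\pi\ii\,\zeta}{\zeta-1},\qquad\lambda_0=2\pi\ii.
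\]

\begin{prop}\label{p:trig}
Fix $\nu_1,\nu_2$ with $d\nu_1,\,d\nu_2,\,d(\nu_1\pm\nu_2)\notin\mathbb Z$. As $\operatorname{Im}\tau\to\infty$, the coefficients of (\ref{edge})--(\ref{quad}) converge. Consider a solution of the limiting system on a square, with block lower triangular representatives.
\begin{enumerate}
\item Its Lax matrices are gauge equivalent to matrices $M(\bZ)$ that satisfy (\ref{MM}).
\item Let $\eta$ be the first block column of $\Phi^{-1}$, and transport it to the other vertices by these matrices at $\lambda=\lambda_0$. Extend its entries by $\eta^{(i-N)}=\lambda_0\eta^{(i)}$, and assume that they are invertible at all vertices. Then
\[
x^{(i)}=1-(\eta^{(i-1)})^{-1}\eta_1^{(i)},\qquad y^{(i)}=1-(\eta^{(i-1)})^{-1}\eta_2^{(i)},
\]
together with their shifts $\mathbf u=\mathbf x_2$ and $\mathbf v=\mathbf y_1$, satisfy (\ref{K0}).
\item Every generic $(\mathbf x,\mathbf y)\in\A^N\times\A^N$ arises in this way, for suitable $\nu_1,\nu_2$.
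\end{enumerate}
\end{prop}

\begin{proof}
Put $t=e^{2\pi\ii\nu}$. The product formula for $\theta_1$ gives
\[
\varphi_{j0}\to\lambda+\frac{\lambda_0}{t\omega^j-1},\qquad
\varphi_{jk}\to\zeta^{k/d}(\lambda-\lambda_0)\quad(0<k<d),
\]
locally uniformly in $z$, so $\rho_\nu$ converges too. Let $G=\diag(\zeta^{p/d})_{0\le p<d}$, and let $\tilde L$ be the limit of $G^{-1}r_\nu(z)[X]\,G$. Its scalar entries are $\lambda X_{pq}$ for $p<q$ and $(\lambda-\lambda_0)X_{pq}$ for $p>q$. So $\tilde L(\lambda)$ is linear in $\lambda$ with leading coefficient $X$, and
\begin{equation}\label{tri}
\begin{gathered}
\tilde L(0)\text{ is lower triangular},\qquad\tilde L(\lambda_0)\text{ is upper triangular},\\
\diag\tilde L(\lambda_0)=t\,C^{-1}\big(\diag\tilde L(0)\big)C.
\end{gathered}
\end{equation}
Conditions (\ref{tri}) are preserved by products and, where defined, by quotients, with the factors $t$ multiplied or divided. A constant matrix satisfying them vanishes if $t^d\ne1$. Hence they characterise $\tilde L$, and the proof of Proposition \ref{p:lax} remains valid in the limit.

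(i) Since $G=1+O(z)$, conjugation by $G$ does not affect the condition of lying in $\Phi_a\,\cU\,\Pi\,\Phi^{-1}$. We have $\Phi_a^{-1}\tilde L_a\Phi=\lambda\Delta+K$ with $K$ constant, and $\lambda=z^{-1}+O(1)$. So the edge equation says that $K-\nabla$ is block upper triangular. By (\ref{tri}), $K$ is block lower triangular. Hence $K=\bZ_a+\nabla$ with $\bZ_a$ block diagonal, and (\ref{lax}) becomes (\ref{MM}).

(ii) The transport reads $\eta_1^{(i)}=Z_1^{(i)}\eta^{(i)}+\eta^{(i-1)}$. Therefore
\begin{equation}\label{xZ}
(1-x^{(i)})^{-1}=(\eta_1^{(i)})^{-1}\eta^{(i-1)},\qquad x^{(i)}=-(\eta^{(i-1)})^{-1}Z_1^{(i)}\eta^{(i)},
\end{equation}
and similarly on the other edges. Both sides of the first equation in (\ref{K0}) equal $(\eta_{12}^{(i)})^{-1}\eta^{(i-2)}$. The second equation is the $i$-th diagonal block of (\ref{MM}) at $\lambda=0$, multiplied by $(\eta^{(i)}_{12})^{-1}$ on the left and by $\eta^{(i)}$ on the right.

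(iii) Fix a block lower triangular $\Phi$ for which all $\eta^{(i)}$ are invertible. The second formula in (\ref{xZ}) is then a linear bijection between $(\mathbf x,\mathbf y)$ and $(\bZ_1,\bZ_2)$. Put $M_a=M(\bZ_a)$, and let $M_{12}$ be the product in (\ref{MM}). For $I=1,2,12$, the following open conditions hold generically.
\begin{itemize}
\item $M_I(0)$, $M_I(\lambda_0)$ and the entries of $M_I(\lambda_0)\eta$ are invertible.
\item There is a factorisation $\Phi M_I(0)^{-1}M_I(\lambda_0)\Phi^{-1}=B_-^{-1}B_+$, with $B_-$ lower and $B_+$ upper triangular.
\item $\det M_1$ and $\det M_2$ are coprime, and the numbers $\kappa_I=\det M_I(\lambda_0)/\det M_I(0)$ satisfy $\kappa_1,\ \kappa_2,\ \kappa_1\kappa_2^{\pm1}\ne1$.
\end{itemize}
Indeed, they hold when $\bZ_1,\bZ_2$ are large generic scalars $s_1,s_2$. In that case $M_{12}=M_1M_2$, the matrices to be factorised are close to $1$, and $\det M_a=(s_a^N-(-1)^N\lambda)^n$.

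Every $\det M(\bZ)$ has degree $n$ in $\lambda$, with the same leading coefficient. Coprimality therefore gives $\det M_{12}=\det M_1\det M_2$, so $\kappa_{12}=\kappa_1\kappa_2$. Choose $t_a=e^{2\pi\ii\nu_a}$ with $t_a^d=\kappa_a$, and put $t_{12}=t_1t_2$. Since $\det B_+=t_I^d\det B_-$, we can multiply $B_\pm$ on the left by a common diagonal matrix so that $\diag B_+=t_IC^{-1}(\diag B_-)C$.

Put $\Phi_I=B_-\Phi M_I(0)^{-1}$, which is block lower triangular. Then $\tilde L_I=\Phi_IM_I\Phi^{-1}$ takes the values $B_-$ and $B_+$ at $0$ and $\lambda_0$, so it satisfies (\ref{tri}) with $t=t_I$. The four matrices $\tilde L_a$ and $\tilde L_{12}\tilde L_a^{-1}$ are linear in $\lambda$, have the required leading coefficients, and satisfy (\ref{tri}). They are thus the limiting Lax matrices of $(\Phi,\Phi_1,\Phi_2,\Phi_{12})$. The edge equations hold by the computation in (i), and (\ref{quad}) follows from (\ref{MM}).
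\end{proof}

\section{Conclusions}\label{s:5}

The lattice Gel'fand--Dikii hierarchy extends to the elliptic level, in every rank and over every complex matrix algebra. The extension is rational, multidimensionally compatible and quadrirational. Its lowest Abelian member is $Q4$, and its trigonometric limit gives back the matrix case of the hierarchies of \cite{K}.

Two questions are left open. First, replacing $\cE$ by a nodal or a cuspidal cubic should give $(Q3)_\delta$ and $Q2$ hierarchies. We expect the nodal system with $N=3$ and $n=1$ to be that of \cite{SZN}, but we have not verified this. Second, the existence proof uses (B1), and hence the determinant. It does not decide whether an elliptic hierarchy exists over an abstract division ring, or whether $Q4$ has a non-commutative form with a single field.

\appendix
\section{The identity (\ref{skew})}\label{app}

Identity (\ref{skew}) expresses the known degeneration of Belavin's $R$-matrix at a special value of the spectral parameter. We prove it in our normalisation, with $d=N$. On the matrix units $E_{pq}$, with indices modulo $d$,
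\[
r_\nu(z)[E_{pq}]=\sum_l w_{p-q,\,l}(z)\,E_{p+l,\,q+l},\qquad
w_{k,l}(z)=\frac1d\sum_j\omega^{jl}\varphi_{jk}(z,\nu).
\]
Define
\[
\tilde w_{k,l}(z)=\frac1d\sum_j\omega^{jk}\,e^{-2\pi\ii l\nu}\,F\Big(d\nu,\frac{z-j-l\tau}{d}\Big).
\]
This is $d$-periodic in $k$ and $l$, and
\[
\tilde w_{k,l}(z+1)=\omega^k\,\tilde w_{k,l}(z),\qquad
\tilde w_{k,l}(z+\tau)=e^{-2\pi\ii\nu}\,\tilde w_{k,l-1}(z).
\]
Its poles are simple and lie in $\Gamma$, and its residue at $0$ is $\delta_{l,0}$. So $\sum_l\tilde w_{p-q,l}E_{p+l,q+l}$ lies in $\cH_\nu$ and has principal part $E_{pq}/z$. By Lemma \ref{l:H}, $\tilde w_{k,l}=w_{k,l}$.

At $z=-d\nu$, the relation $F(-z,-v)=-F(z,v)$ gives $\tilde w_{k,l}=-w_{l,k}$. Consequently
\[
r_\nu(-d\nu)[E_{pq}]\,\epsilon_s=w_{p-q,\,s-q}(-d\nu)\,\epsilon_{p+s-q}
\]
is antisymmetric in $p$ and $s$. Multiplying by the components $y_p\h_qy_s$ and summing proves (\ref{skew}).

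\begin{thebibliography}{99}\small
\bibitem{Adler} V.E. Adler, B\"acklund transformation for the Krichever--Novikov equation, \emph{Int. Math. Res. Not.} (1998), no.~1, 1--4.
\bibitem{ABS} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, \emph{Commun. Math. Phys.} 233 (2003) 513--543.
\bibitem{ABS2} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, \emph{Funct. Anal. Appl.} 43 (2009) 3--17; arXiv:0705.1663.
\bibitem{At} M.F. Atiyah, Vector bundles over an elliptic curve, \emph{Proc. London Math. Soc.} (3) 7 (1957) 414--452.
\bibitem{BS} V.V. Bazhanov and S.M. Sergeev, Elliptic gamma-function and multi-spin solutions of the Yang--Baxter equation, arXiv:1106.5874.
\bibitem{Belavin} A.A. Belavin, Dynamical symmetry of integrable quantum systems, \emph{Nucl. Phys. B} 180 (1981) 189--200.
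\bibitem{DNY} N. Delice, F.W. Nijhoff and S. Yoo-Kong, On elliptic Lax systems on the lattice and a compound theorem for hyperdeterminants, \emph{J. Phys. A} 48 (2015) 035206; arXiv:1405.3927.
\bibitem{Doliwa13} A. Doliwa, Non-commutative lattice-modified Gel'fand--Dikii systems, \emph{J. Phys. A} 46 (2013) 205202; arXiv:1302.5594.
\bibitem{Doliwa14} A. Doliwa, Non-commutative rational Yang--Baxter maps, \emph{Lett. Math. Phys.} 104 (2014) 299--309.
\bibitem{DZ} D. Domanevsky and A. Zotov, Classical integrable spin chains of Landau--Lifshitz type from $R$-matrix identities, arXiv:2505.09918.
\bibitem{Hie} J. Hietarinta, Searching for CAC-maps, \emph{J. Nonlinear Math. Phys.} 12, Suppl.~2 (2005) 223--230.
\bibitem{K} P. Kassotakis, Non-Abelian hierarchies of compatible maps, associated integrable difference systems and Yang--Baxter maps, \emph{Nonlinearity} 36 (2023) 2514; arXiv:2202.03412.
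\bibitem{Kels} A.P. Kels, Quasi-classical expansion of a hyperbolic solution to the star-star relation and multicomponent 5-point difference equations, arXiv:2412.21096.
\bibitem{KN} I.M. Krichever and S.P. Novikov, Holomorphic bundles over algebraic curves and non-linear equations, \emph{Russian Math. Surveys} 35:6 (1980) 53--79.
\bibitem{LOZ} A.M. Levin, M.A. Olshanetsky and A. Zotov, Hitchin systems -- symplectic Hecke correspondence and two-dimensional version, \emph{Commun. Math. Phys.} 236 (2003) 93--133.
\bibitem{NPCQ} F.W. Nijhoff, V.G. Papageorgiou, H.W. Capel and G.R.W. Quispel, The lattice Gel'fand--Dikii hierarchy, \emph{Inverse Problems} 8 (1992) 597--621.
\bibitem{Od} A. Odesskii, Set-theoretical solutions to the Yang--Baxter relation from factorization of matrix polynomials and $\theta$-functions, arXiv:math/0205051.
\bibitem{PT} V.G. Papageorgiou and A.G. Tongas, Yang--Baxter maps associated to elliptic curves, arXiv:0906.3258.
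\bibitem{Pol} A. Polishchuk, Classical Yang--Baxter equation and the $A_\infty$-constraint, \emph{Adv. Math.} 168 (2002) 56--95.
\bibitem{SZN} P. Sun, C. Zhang and F. Nijhoff, On consistency around a $3\times3\times3$ cube and Q3 analogue of the lattice Boussinesq equation, arXiv:2601.05565.
\end{thebibliography}

\end{document}
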